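\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(}\textit{\alph*}\textup{)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\CA}{\mathbb{C}_{\mathscr{A}}}
\newcommand{\cay}{\mathrm{cay}}

\title[Discriminants of square systems via Rado's theorem]{Discriminants of square polynomial systems via Rado's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esterov conjectured, and Pokidkin proved, that the discriminant of a nonlinear irreducible square polynomial system is an irreducible hypersurface. We give a short self-contained proof. Irreducibility follows from Rado's transversal theorem and the rank of one bilinear form. The codimension, for which the earlier proof invokes a separate theorem of Esterov, is read off from the zeros and poles of monomials along a curve of degenerate roots. We then recover Pokidkin's list of components of the $\A$-discriminant, and his description of the Cayley and mixed discriminants, for all square systems with positive mixed volume.
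\end{abstract}

\maketitle

\section{Introduction}

Fix a lattice $M$ of rank $n$, the torus $T=\mathrm{Hom}(M,\C^\times)$, and the vector space $V=M\otimes\C$. A tuple $\A=(A_1,\dots,A_n)$ of nonempty finite subsets of $M$ determines the space $\CA$ of systems $f=(f_1,\dots,f_n)$, where $f_i=\sum_{a\in A_i}c_{i,a}x^a$. We identify the differential of $f_i$ at $x\in T$ with the vector
\[
w_i=\sum_{a\in A_i}c_{i,a}x^a\,a\in V .
\]
A \textit{relation} is a nonzero vector $\lambda$ with $\sum_i\lambda_iw_i=0$, and a root of $f$ is \textit{degenerate} if there is a relation at it.

Three generalizations of the discriminant of Gelfand, Kapranov, and Zelevinsky \cite{GKZ94} to systems are in use \cite{Est10,CCDDS13,Est19}. Each is the closure of a set of systems in $\CA$. For the $\A$\textit{-discriminant} $D_\A$, one asks for a degenerate root. For the \textit{mixed discriminant}, one asks for a degenerate root at which any $n-1$ of the $w_i$ are independent. For the \textit{Cayley discriminant} $D^{\cay}_I$ of a subtuple indexed by $I\subseteq[n]$, one asks for a common root of the $f_i$, $i\in I$, and a relation at it whose support is exactly $I$. The Cayley discriminant of $\A$ is $D^{\cay}_{[n]}$.

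Let $L_i\subseteq V$ be spanned by the differences of points of $A_i$, and put $L_I=\sum_{i\in I}L_i$ and $\delta(I)=\dim L_I-|I|$. Both $\A$ and $(L_1,\dots,L_n)$ are called \textit{BK-tuples} if $\delta(I)\ge0$ for all $I$. We call $I$ \textit{tight} if $\delta(I)=0$; tight sets index the \textit{BK-subtuples}. A BK-tuple is \textit{irreducible} if only $\varnothing$ and $[n]$ are tight. It is \textit{linear} if its sets can be shifted, in $M\otimes\Q$, into one set of $n+1$ affinely independent points. When the differences generate $M$, this says that the sets fit into the standard simplex after shifts and a lattice automorphism.

Borger and Nill \cite{BN20} showed that the discriminant of a nonlinear tuple of full-dimensional sets has a hypersurface component. Esterov \cite{Est19} showed this for all nonlinear irreducible tuples and conjectured that no other component exists. Pokidkin \cite{Pok25a} proved the conjecture and went on to treat arbitrary BK-tuples. All four theorems below are found in his paper; our contribution is their proofs. The first one concerns matrices.

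\begin{thm}[Theorem \ref{thm:det}]\label{intro:det}
Let $(L_1,\dots,L_n)$ be a BK-tuple of subspaces of an $n$-dimensional space over an algebraically closed field. The singular matrices in $L_1\times\dots\times L_n$ form an irreducible set exactly when the tuple is irreducible.
\end{thm}

The main result is the following.

\begin{thm}[Esterov's conjecture; Theorem \ref{thm:main}]\label{intro:main}
The three discriminants of an irreducible BK-tuple are one and the same irreducible variety. Its codimension is one if the tuple is nonlinear and two if the tuple is linear.
\end{thm}

The proof in \cite{Pok25a} stratifies the space of kernel vectors by the flats of a polymatroid \cite{Pok25b} and analyzes a vector bundle over each stratum. For the codimension it cites Esterov's theorem, whose proof studies the irreducibility, the degree, and the projective dual of the curve cut out by $n-1$ generic equations. We use neither ingredient. Instead, we observe that any one member of an irreducible tuple may be replaced by any nonzero subspace without violating the BK condition. Replacing it by another member proves Theorem \ref{intro:det}. Replacing it by a lattice line shows that no nontrivial monomial is constant along a very general curve of degenerate roots. If such curves exist, the divisors of the monomials then place all the supports in one simplex. Apart from textbook algebraic geometry, the only input is Rado's theorem.

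\begin{defn}
A nonempty tight set $I$ is \textit{simple} if it is not a union of smaller tight sets. It then has a largest proper tight subset $I^-$, and it is \textit{prelinear} if the images of the sets $A_i$, $i\in I\setminus I^-$, in $L_I/L_{I^-}$ form a linear tuple.
\end{defn}

\begin{thm}[Theorem \ref{thm:components}]\label{intro:components}
The irreducible components of the $\A$-discriminant of a BK-tuple are the following pairwise distinct varieties:
\begin{enumerate}
\item the hypersurfaces $D^{\cay}_I$, where $I$ is simple and not prelinear;
\item the varieties $D^{\cay}_I$ of codimension two, where $I$ is simple and every simple set containing $I$, including $I$ itself, is prelinear.
\end{enumerate}
\end{thm}

\begin{thm}[Theorems \ref{thm:cayley} and \ref{thm:mixed}]\label{intro:cayley}
Suppose that a BK-tuple has $\mathfrak n$ nonprelinear and $\mathfrak l$ prelinear maximal simple sets. Its Cayley discriminant is irreducible of codimension $\mathfrak n+2\mathfrak l$. Its mixed discriminant equals the Cayley discriminant if $\mathfrak n+\mathfrak l=1$ and is empty otherwise.
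\end{thm}

We deduce these two theorems from the triangular form of the Jacobian matrix, without the BK-multiplication of varieties developed for this purpose in \cite{Pok25a}.

Several of the ideas have earlier sources. Theorem \ref{intro:det}, whose case of coordinate subspaces goes back to Frobenius, is closely related to Murota's results on layered mixed matrices \cite[Theorems 4.5.4 and 4.5.6]{Mur00}; see \cite{KTV26} for the passage to matrices like ours. Testing irreducibility of a tuple by repeating one member occurs in the work of Gurvits and Samorodnitsky \cite{GS02} and in \cite[\S2]{Est19}. Our treatment of the curve of degenerate roots is an instance of the classical linearity of contact loci \cite[Chapter 1]{GKZ94}. That a line through a general point of a toric variety yields a projection onto a simplex is the idea behind \cite{Ito15,FI21}, and \cite{BN20} rests on the latter paper. Sorting degenerate roots by the support of the relation is taken from \cite{Est10}.

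Sections \ref{sec:det} and \ref{sec:main} contain the whole proof of Theorems \ref{intro:det} and \ref{intro:main}. Section \ref{sec:blocks} sets up the triangular form, and Sections \ref{sec:cayley}--\ref{sec:mixed} apply it to the three discriminants in turn. A property is \textit{generic} if it holds on a dense Zariski open subset.

\section{Irreducibility of the determinant}\label{sec:det}

In this section $V$ has dimension $n$ over an arbitrary algebraically closed field. For subspaces $L_1,\dots,L_n\subseteq V$, let $d(w)=\det(w_1,\dots,w_n)$ be the determinant as a polynomial on $L=L_1\times\dots\times L_n$, and let $H\subseteq L$ be its zero set.

Rado's theorem \cite{Rad42} states that finitely many subspaces $L_i$ of a vector space contain linearly independent vectors $w_i\in L_i$ if and only if $\dim L_I\ge|I|$ for all $I$. Thus $d\ne0$ precisely for BK-tuples.

\begin{lem}[Replacement lemma]\label{lem:replace}
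If one member of an irreducible BK-tuple is replaced by any nonzero subspace, the result is a BK-tuple.
\end{lem}
\begin{proof}
Suppose that $L_j$ is replaced. For nonempty $I\subseteq[n]\setminus\{j\}$ we have $\dim L_I\ge|I|+1$, which gives the required inequality for both $I$ and $I\cup\{j\}$. For $\{j\}$ it holds because the new subspace is nonzero.
\end{proof}

\begin{thm}\label{thm:det}
For an irreducible BK-tuple, the polynomial $d$ is irreducible. For a reducible BK-tuple, the set $H$ is reducible.
\end{thm}
\begin{proof}
Let the tuple be irreducible, and suppose that $d=PQ$ with nonconstant factors. Since $d$ is linear in each $w_i$, each $w_i$ occurs in exactly one factor. Say $w_1$ occurs in $P$ and $w_2$ in $Q$. By Lemma \ref{lem:replace}, both $(L_1,L_1,L_3,\dots,L_n)$ and $(L_2,L_2,L_3,\dots,L_n)$ are BK-tuples. So for generic $w_3,\dots,w_n$, both $L_1$ and $L_2$ map onto the plane $V/\langle w_3,\dots,w_n\rangle$. With these vectors fixed, $d$ is the pullback of an area form on that plane, hence a bilinear form of rank two on $L_1\times L_2$. But the form $PQ$ has rank at most one.

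If $I$ is a nonempty proper tight set, extend a basis of $L_I$ to a basis of $V$. The matrix becomes block triangular, so $d$ is a product of two nonconstant polynomials in disjoint sets of variables.
\end{proof}

\begin{cor}\label{cor:generic}
Let the BK-tuple be irreducible, and fix a nonzero $m\in V$. At a generic point of $H$, any $n-1$ of the vectors $w_i$ together with $m$ form a basis of $V$. In particular, the relation is unique up to a scalar and has full support, and $m$ lies outside the span of the $w_i$.
\end{cor}
\begin{proof}
For each $j$, it is an open condition that $m$ and the $w_i$, $i\ne j$, form a basis. By Lemma \ref{lem:replace}, applied to the line $\langle m\rangle$, it holds at some point with $w_j=0$. This point lies on $H$, and $H$ is irreducible.
\end{proof}

\section{Esterov's conjecture}\label{sec:main}

We return to complex polynomial systems. Shifting $A_i$ multiplies $f_i$ by a monomial, and passing to a larger lattice of the same rank replaces $T$ by a finite unramified cover. Neither operation changes the discriminants, and we use both freely.

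Put $N=\dim\CA$, let $W=\{(x,f)\in T\times\CA\mid f(x)=0\}$, and let $\pi\colon W\to\CA$ be the projection. As in \cite{Pok25a}, use $c_{i,a}x^a$ as new coefficients. The equations of $W$ become $\sum_ac_{i,a}=0$, and $w_i=\sum_ac_{i,a}a$ maps the $i$th of these hyperplanes linearly onto $L_i$. Therefore
\begin{equation}\label{eq:product}
W\cong T\times E\times L,\qquad \dim W=N,
\end{equation}
where $E$ is a vector space and $w$ is the projection to $L$. The degenerate roots form the subset $Z\cong T\times E\times H$, and $D_\A=\overline{\pi(Z)}$.

A tangent vector to $W$ at $(x,f)$ is a pair $(v,g)\in V^\vee\times\CA$ with $g_i(x)+\langle w_i,v\rangle=0$ for all $i$. Hence, for every relation $\lambda$ at $(x,f)$,
\begin{equation}\label{eq:tangent}
\sum_i\lambda_ig_i(x)=0\qquad\text{for all $g$ in the image of }d\pi .
\end{equation}

\begin{thm}\label{thm:main}
For an irreducible BK-tuple $\A$, the three discriminants coincide and are irreducible. Their codimension is $1+e$, where $e$ is the dimension of a generic fiber of $Z\to D_\A$. We have $e=1$ if $\A$ is linear and $e=0$ otherwise.
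\end{thm}
\begin{proof}
\textit{Irreducibility.} By \eqref{eq:product} and Theorem \ref{thm:det}, $Z$ is irreducible of dimension $N-1$. So $D_\A$ is irreducible of codimension $1+e$. By Corollary \ref{cor:generic}, any $n-1$ of the $w_i$ are independent at a generic point of $Z$. This has two consequences. First, $e\le1$. Second, $D_\A$ lies in the mixed discriminant, which by definition lies in the Cayley discriminant, which lies in $D_\A$.

\smallskip
\textit{If $\A$ is linear, then $e=1$.} We may assume that the $f_i$ are linear forms in monomials $x^{b_0},\dots,x^{b_n}$ with affinely independent exponents. These monomials define a local isomorphism $T\to\mathbb P^n$. Hence the relations at any root are exactly the linear dependencies among the forms $f_i$. If there is one, the forms vanish on a line through that root, so no degenerate root is isolated in its fiber.

\smallskip
\textit{If $e=1$, then $\A$ is linear.} By generic smoothness, a dense open smooth subset of $Z$ maps submersively to the smooth locus of $D_\A$. Since $\C$ is uncountable, this subset contains a point $(x_0,f)$ at which the conclusion of Corollary \ref{cor:generic} holds for all nonzero $m\in M$ at once. Near this point the fiber over $f$ is a smooth curve $x(t)$ with $x(0)=x_0$. Its velocity $v\ne0$ at $t=0$ annihilates the $w_i$, so the kernel of $v$ is their span. Thus $\langle m,v\rangle\ne0$, and
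\begin{equation}\label{eq:nonconstant}
x(t)^m\ \text{ is nonconstant for every nonzero } m\in M.
\end{equation}

Let $\lambda(t)$ be a relation at $(x(t),f)$ depending holomorphically on $t$; its entries are nonzero for small $t$. By \eqref{eq:tangent}, all the linear forms $g\mapsto\sum_i\lambda_i(t)g_i(x(t))$ vanish on the tangent space $T_fD_\A$, which has codimension two. Their coefficients $\lambda_i(t)x(t)^a$, where $a\in A_i$, therefore span a space of functions of $t$ of dimension at most two. By \eqref{eq:nonconstant}, the dimension is exactly two. Choose a basis $p,q$ of this space such that $p(0)\ne0$ and no coefficient is proportional to $p$, and put $s=q/p$. Then $\lambda_i(t)x(t)^a$ is a nonzero constant times $p\cdot(s-r_{i,a})$ for some $r_{i,a}\in\C$, so
\[
x(t)^{a-a'}=\mathrm{const}\cdot\frac{s(t)-r_{i,a}}{s(t)-r_{i,a'}}\qquad\text{for } a,a'\in A_i .
\]

Put $R_i=\{r_{i,a}\mid a\in A_i\}$ and $R=\bigcup_iR_i$. Let $\Lambda\subseteq M$ be the lattice of rank $n$ generated by the differences $a-a'$ above. For $m\in\Lambda$, the function $x(t)^m$ is a rational function of the nonconstant function $s$. Taking its divisor gives a homomorphism
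\[
\psi\colon\Lambda\to\Z^R,\qquad \psi(a-a')=[r_{i,a}]-[r_{i,a'}],
\]
which is injective by \eqref{eq:nonconstant}.

Join two points of $R$ if they lie in a common $R_i$. If this graph were disconnected, the injectivity of $\psi$ would give a partition $[n]=I\sqcup J$ into nonempty sets with $L_I\cap L_J=0$. Then $\delta(I)+\delta(J)=0$, contrary to irreducibility. So the graph is connected, and $\psi$ identifies $\Lambda$ with the lattice of all divisors of degree zero on $R$. Hence $|R|=n+1$. Fix $r_0\in R$. The points $b_r=\psi^{-1}([r]-[r_0])$, $r\in R$, are affinely independent, and each $A_i$ is a shift of $\{b_r\mid r\in R_i\}$.
\end{proof}

\section{Triangular form of a BK-tuple}\label{sec:blocks}

From now on, $\A$ is any BK-tuple. We first recall its decomposition into blocks; compare \cite{Pok25b} and the canonical form in \cite[Chapter 4]{Mur00}.

The function $\delta$ is submodular and nonnegative, so unions and intersections of tight sets are tight. Thus every $i$ lies in a smallest tight set. Indices with the same smallest tight set form a \textit{block} $\alpha$, and we denote this tight set by $(\alpha)$. Write $\alpha\le\beta$ if $(\alpha)\subseteq(\beta)$. The tight sets are the unions of downward closed families of blocks. The simple sets are the sets $(\alpha)$, and the largest proper tight subset of $(\alpha)$ is $\alpha^-=(\alpha)\setminus\alpha$.

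Shift the sets so that $0\in A_i$. By Rado's theorem over $\Q$, there is a basis of $M\otimes\Q$ consisting of vectors $e_i\in L_i$. After scaling the $e_i$ and enlarging $M$, they form a basis of $M$, with corresponding coordinates $x_1,\dots,x_n$ on $T$. For tight $I$, the space $L_I$ is spanned by the $e_i$, $i\in I$, so the polynomials $f_i$, $i\in I$, involve only the variables $x_I=(x_i)_{i\in I}$. The matrix with rows $w_i$ is therefore block triangular, and
\[
d=\prod_\alpha d_\alpha,
\]
where the diagonal minor $d_\alpha$ involves only the rows in $\alpha$.

Let $\hat\A_\alpha$ be the tuple of projections of the $A_i$, $i\in\alpha$, to $\Z^\alpha$. The value of its function $\delta$ on $J\subseteq\alpha$ is $\delta(J\cup\alpha^-)$, so it is an irreducible BK-tuple. Put $\kappa_\alpha=2$ if it is linear, that is, if $(\alpha)$ is prelinear, and $\kappa_\alpha=1$ otherwise. By Theorem \ref{thm:det}, $d_\alpha$ is irreducible. Hence, by \eqref{eq:product},
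\begin{equation}\label{eq:union}
Z=\bigcup_\alpha Z_\alpha,\qquad Z_\alpha=\{d_\alpha=0\}\subset W,
\end{equation}
with each $Z_\alpha$ irreducible of dimension $N-1$. Fixing the values of $x_{\alpha^-}$ turns $(f_i)_{i\in\alpha}$ into a system $\hat f_\alpha$ in the variables $x_\alpha$ with support $\hat\A_\alpha$. Its Jacobian matrix is the diagonal block indexed by $\alpha$.

\begin{lem}\label{lem:support}
At a generic point of $Z_\alpha$, the relation is unique up to a scalar, and its support is $(\alpha)$.
\end{lem}
\begin{proof}
The diagonal block $\alpha$ has corank one by Corollary \ref{cor:generic}, and the other diagonal blocks are invertible, so the relation is unique. The rows in $(\alpha)$ are dependent and those in $\alpha^-$ are not, so the generic support $J$ lies in $(\alpha)$ and meets $\alpha$. It remains to see that $J$ is tight. For fixed $\lambda$ with support $J$, the equation $\sum\lambda_iw_i=0$ imposes $\dim L_J$ independent conditions on $w\in L$. Up to a scalar, $\lambda$ depends on $|J|-1$ parameters. So the points of $L$ admitting a relation with support $J$ form a set of codimension at least $\delta(J)+1$. This set contains a dense subset of the hypersurface $d_\alpha=0$, whence $\delta(J)=0$.
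\end{proof}

\begin{lem}\label{lem:extend}
Let $I$ be a tight set, possibly empty, and fix nonzero values of $x_I$. For a Zariski dense set of systems $(f_j)_{j\notin I}$, there is a common root in $T$ with these values of $x_I$.
\end{lem}
\begin{proof}
Take a point $x$ with these values. By \eqref{eq:product}, we can choose the $f_j$ to vanish at $x$ with $w_j=e_j$. The implicit function theorem gives the required root for all nearby systems.
\end{proof}

\section{Cayley discriminants of BK-subtuples}\label{sec:cayley}

\begin{thm}\label{thm:cayley}
Let $I$ be a nonempty tight set, let $S$ be the set of its maximal blocks, and put $Z_S=\bigcap_{\alpha\in S}Z_\alpha$. Then $D^{\cay}_I=\overline{\pi(Z_S)}$, and this set is irreducible of codimension $\sum_{\alpha\in S}\kappa_\alpha$.
\end{thm}
\begin{proof}
The irreducible polynomials $d_\alpha$ involve disjoint sets of rows, so $Z_S$ is irreducible of dimension $N-|S|$. For $\alpha\in S$, the only condition that $Z_S$ imposes on the rows in $(\alpha)$ is $d_\alpha=0$. By Lemma \ref{lem:support}, a generic point of $Z_S$ thus has a relation with support $(\alpha)$ for every $\alpha\in S$. A generic combination of these relations has support $I$. Hence $\overline{\pi(Z_S)}\subseteq D^{\cay}_I$.

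Conversely, suppose that the $f_i$, $i\in I$, have a common root $x_I$ and a relation with support $I$ there. For $\alpha\in S$, the rows in $I\setminus\alpha$ vanish in the columns $\alpha$, so the relation forces $d_\alpha=0$. By Lemma \ref{lem:extend}, $x_I$ extends to a root of the whole system for a dense set of choices of the remaining polynomials. Hence $f\in\overline{\pi(Z_S)}$.

To find the codimension, take a generic point $(x,f)\in Z_S$, so that $d_\beta\ne0$ for $\beta\notin S$. Solve the system near $x$ block by block. The equations of the nonmaximal blocks of $I$ fix the variables of these blocks. The equations of a block $\alpha\in S$ become $\hat f_\alpha(x_\alpha)=0$. The equations outside $I$ express the remaining variables as holomorphic functions of the preceding ones. So the fiber of $Z_S$ over $f$ is locally the product, over $\alpha\in S$, of the sets of degenerate roots of the systems $\hat f_\alpha$.

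Every pair consisting of a system with support $\hat\A_\alpha$ and a degenerate root of it comes from a point of $Z_S$: lift the system to $(f_i)_{i\in\alpha}$ and let the other polynomials be zero. Hence $(x_\alpha,\hat f_\alpha)$ is a generic such pair, and the factor indexed by $\alpha$ has dimension $\kappa_\alpha-1$ by Theorem \ref{thm:main}. The codimension is therefore $|S|+\sum_{\alpha\in S}(\kappa_\alpha-1)$.
\end{proof}

\section{Components of $\A$-discriminants}\label{sec:components}

Put $D_\alpha=\overline{\pi(Z_\alpha)}$. By Theorem \ref{thm:cayley}, it equals $D^{\cay}_{(\alpha)}$ and has codimension $\kappa_\alpha$. By \eqref{eq:union}, $D_\A=\bigcup_\alpha D_\alpha$. It remains to find the inclusions among these varieties.

\begin{lem}\label{lem:order}
If $D_\alpha\subseteq D_\beta$, then $\alpha\le\beta$.
\end{lem}
\begin{proof}
Otherwise $\alpha$ is disjoint from $(\beta)$. Take any system with a root and replace the $f_i$, $i\in\alpha$, by zero. The result lies in $D_\alpha$, hence in $D_\beta$. Membership in $D_\beta=D^{\cay}_{(\beta)}$ depends only on the polynomials indexed by $(\beta)$, so the original system lies in $D_\beta$ too. Systems with a root are dense by Lemma \ref{lem:extend}, so $D_\beta=\CA$, a contradiction.
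\end{proof}

\begin{lem}\label{lem:absorb}
If $\alpha<\beta$, $\kappa_\alpha=2$, and $\kappa_\beta=1$, then $D_\alpha\subset D_\beta$.
\end{lem}
\begin{proof}
Fix $i\in\alpha$. Let $U$ be the set of pairs $(z,h)$, where $h=(f_j)_{j\ne i}$ and $z\in(\C^\times)^{\alpha^-}$ is a root of $(f_j)_{j\in\alpha^-}$. As a vector bundle over a torus, $U$ is irreducible, and it has the same dimension as the space of all $h$. Consider the map
\[
\rho\colon W\to U,\qquad \rho(x,f)=\bigl(x_{\alpha^-},(f_j)_{j\ne i}\bigr).
\]
At the image of a generic point of $Z_\beta$, the tangent space of the hypersurface $D_\beta$ is the hyperplane \eqref{eq:tangent}, and $\lambda_i\ne0$ by Lemma \ref{lem:support}. This hyperplane projects onto the space of all $h$. So $Z_\beta$ dominates that space, and $\rho(Z_\beta)$ is dense in $U$ for dimension reasons. Setting $f_i=0$ sends $W$ into $Z_\alpha$ and does not change $\rho$, so $\rho(Z_\alpha)$ is dense as well.

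Consequently, for a generic $(x,f)\in Z_\alpha$ there is a point $(x',f')\in Z_\beta$ with $x'_{\alpha^-}=x_{\alpha^-}$ and $f'_j=f_j$ for $j\ne i$. Up to monomial factors, the members of $\hat f_\alpha$ are linear forms in $|\alpha|+1$ monomials. As in the linear case of Theorem \ref{thm:main}, the relation at $x_\alpha$ is a linear dependence among these forms, and all its coefficients are nonzero by Corollary \ref{cor:generic}. All the forms except possibly the $i$th vanish at $x'_\alpha$, so the $i$th vanishes too. Thus $x'$ is a root of $f$. Since $d_\beta$ does not involve the $i$th row, $(x',f)\in Z_\beta$, and so $f\in D_\beta$.
\end{proof}

\begin{thm}\label{thm:components}
The varieties $D_\alpha$ are pairwise distinct. The components of $D_\A$ are the $D_\alpha$ with $\kappa_\alpha=1$ and the $D_\alpha$ such that $\kappa_\beta=2$ for all $\beta\ge\alpha$.
\end{thm}
\begin{proof}
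Distinctness follows from Lemma \ref{lem:order}. So for $\alpha\ne\beta$, an inclusion $D_\alpha\subseteq D_\beta$ is strict, and it forces $\alpha<\beta$, $\kappa_\alpha=2$, and $\kappa_\beta=1$. By Lemma \ref{lem:absorb}, these conditions are also sufficient.
\end{proof}

\section{Mixed discriminants of BK-tuples}\label{sec:mixed}

\begin{thm}\label{thm:mixed}
If $[n]$ is simple, the mixed discriminant equals $D^{\cay}_{[n]}$. Otherwise it is empty.
\end{thm}
\begin{proof}
Let $\alpha$ be a maximal block. At a degenerate root where any $n-1$ of the $w_i$ are independent, the relation has full support. As in the proof of Theorem \ref{thm:cayley}, this forces $d_\alpha=0$. The rows in $(\alpha)$ are then dependent, so $(\alpha)=[n]$, and the system lies in $D_\alpha=D^{\cay}_{[n]}$. Conversely, if $(\alpha)=[n]$, a generic point of $Z_\alpha$ is a root of this kind by Lemma \ref{lem:support}.
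\end{proof}

\section*{Conclusion}

This proves Theorems \ref{intro:det}, \ref{intro:main}, \ref{intro:components}, and \ref{intro:cayley}. We have not revisited two other parts of \cite{Pok25a}: dependent tuples, whose $\A$-discriminants are the sparse resultants of \cite{Stu94}, and the degrees of the components, which come from applying the formula of \cite{MT11} to Cayley sets.

Esterov \cite[Conjecture 3.15]{Est19} also asked whether the three discriminants are the same irreducible set for $2\le k<n$ equations, assuming that $\delta(J)>n-k$ for all nonempty proper $J\subset[k]$. The count in Lemma \ref{lem:support} shows that they are. The assumption implies $L_{[k]}=V$. The set $Y=\{(w,\lambda)\in L\times\mathbb P^{k-1}\mid\sum\lambda_iw_i=0\}$ is given locally by $n$ equations, so all its components have dimension at least $\dim L-1-(n-k)$. The part of $Y$ where $\lambda$ has support $J$ is a vector bundle over a torus, of total dimension $\dim L-1-\delta(J)$. Only $J=[k]$ reaches the bound, so $Y$ and its image $H\subset L$ are irreducible. For each $j$, Rado's theorem gives a point of $H$ with $w_j=0$ and the other $w_i$ independent. So any $k-1$ of the $w_i$ are independent at a generic point of $H$, and the product decomposition \eqref{eq:product} finishes the argument as in Theorem \ref{thm:main}. This does not determine the codimension of the discriminant for $k<n$.

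\end{document}
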